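\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\dEM}{d_{\mathrm{EM}}}

\title{Tight Sensitivity Bounds for the Maximum Matching Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{sensitivity} of a randomized matching algorithm is the largest earth mover's distance between its outputs on a graph and on the same graph with one edge, or one vertex, removed. We show that the optimal sensitivity of $(1-\epsilon)$-approximation on graphs of maximum degree $\Delta\ge3$ is $\Theta(\epsilon^{-2}\log\Delta)$, for every $\epsilon$ up to any fixed constant below $1/3$.

Our algorithm computes one maximum weight matching under random weights. It works on general graphs, runs in time $\tilde O(n+m\sqrt n)$, and meets its approximation guarantee with probability one. The best previous bounds were $\Delta^{O(1/\epsilon)}$ and $\sqrt n\,(\epsilon^{-1}\log n)^{O(1/\epsilon)}$, both due to Yoshida and Zhang (2025). The matching lower bound holds for all algorithms, even on bipartite graphs, and improves the bound $\Omega(1/\epsilon)$ of Yoshida and Zhou (ITCS 2021).

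Yoshida and Zhou also claimed a $(1-\epsilon)$-approximation whose sensitivity depends on $\epsilon$ alone, and a gap was later found in their proof. We show that no such algorithm exists. Constant edge sensitivity is impossible for every approximation ratio above $1/2$, the ratio of the randomized greedy algorithm, and constant vertex sensitivity is impossible for every constant ratio.
\end{abstract}

\section{Introduction}

Matchings are used to assign clients to servers, workers to jobs, and donors to patients. The graph behind such an assignment is seldom known exactly and seldom stays fixed. When one connection fails or one participant leaves, we would like the recomputed assignment to be almost the old one. Exact algorithms cannot promise this, because on a long even cycle the loss of one edge can force every pair to change. The question is how much stability can be bought by giving up an $\epsilon$ fraction of the optimum.

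\paragraph{Worst-case sensitivity.}
Varma and Yoshida~\cite{VY} formalized stability under the deletion of a random edge, and Yoshida and Zhou~\cite{YZhou} studied the worst-case version. The \emph{edge sensitivity} of a randomized algorithm $A$ on a graph $G$ is
\[
\max_{e\in E(G)}\dEM(A(G),A(G-e)),
\]
where $\dEM$ is the earth mover's distance with respect to the size of the symmetric difference. \emph{Vertex sensitivity} is defined in the same way with $G-v$ in place of $G-e$.

The main theorem of~\cite{YZhou} asserts that a $(1-\epsilon)$-approximation can be found, with probability $0.99$, with edge and vertex sensitivity $O(3^K)$ for $K=(1/\epsilon)^{2^{O(1/\epsilon)}}$. Yoshida and Zhang~\cite{YZhang} found a flaw in the step that bounds the vertex sensitivity of the randomized greedy algorithm. By sampling from a Gibbs distribution, they obtained edge sensitivity $\Delta^{O(1/\epsilon)}$ on graphs of maximum degree $\Delta$, and $\sqrt n\,(\epsilon^{-1}\log n)^{O(1/\epsilon)}$ on all $n$-vertex graphs. These are the best upper bounds we know of. The best lower bound for randomized algorithms is $\Omega(1/\epsilon)$~\cite{YZhou}.

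\subsection{Our Contributions}

Our first result is an algorithm whose sensitivity is quadratic in $1/\epsilon$ and logarithmic in the degree (Section~\ref{sec:upper}).

\begin{theorem}\label{thm:upper}
For all $\epsilon\in(0,1)$ and $\Delta\ge2$, there is a randomized algorithm for graphs of maximum degree at most $\Delta$ that always outputs a $(1-\epsilon)$-approximate maximum matching, runs in time $\tilde O(n+m\sqrt n)$, and has edge and vertex sensitivity $O(\epsilon^{-2}\log\Delta)$.
\end{theorem}

Taking $\Delta=n$ gives sensitivity $O(\epsilon^{-2}\log n)$ on all graphs. The bound is attained by running the algorithm with the same random choices on both inputs. Fixing these choices in advance therefore maintains a matching that depends only on the current graph, with $O(\epsilon^{-2}\log\Delta)$ expected replacements per oblivious update.

Next, we show that Theorem~\ref{thm:upper} is optimal in both parameters at once (Section~\ref{sec:lower}).

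\begin{theorem}\label{thm:lower}
Fix $\epsilon_1<1/3$. For all $0<\epsilon\le\epsilon_1$ and $\Delta\ge3$, every algorithm that is a $(1-\epsilon)$-approximation in expectation has edge sensitivity $\Omega(\epsilon^{-2}\log\Delta)$ on some bipartite graph with maximum degree at most $\Delta$ and $2^{O(\epsilon^{-2}\log^2\Delta)}$ vertices. For vertex sensitivity, the same holds with any fixed $\epsilon_1<1$. The hidden constants depend only on $\epsilon_1$.
\end{theorem}

In terms of $n$, this gives $\Omega(\epsilon^{-1}\sqrt{\log n})$ whenever $\log n$ is at least a large constant times $\epsilon^{-2}$. It also shows that every algorithm for \emph{maximal} matching has vertex sensitivity $\Omega(\log\Delta)$, so the flawed step of~\cite{YZhou} cannot be repaired by replacing the greedy subroutine.

The randomized greedy algorithm does have constant \emph{edge} sensitivity, with approximation ratio $1/2$~\cite{CHK,VY}. Our last result is that this ratio is the exact threshold (Section~\ref{sec:half}).

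\begin{theorem}\label{thm:half}
Let $\alpha>1/2$. No algorithm that is an $\alpha$-approximation in expectation has edge sensitivity bounded by a constant on all bipartite graphs.
\end{theorem}

In particular, the main theorem of~\cite{YZhou} fails for every $\epsilon<0.49$.

\subsection{Proof Sketch}

For Theorem~\ref{thm:upper}, we give every edge weight $1$ plus a small exponential noise. We also charge a random penalty for matching a vertex, which is nonzero for only an $O(\epsilon)$ fraction of the vertices. After a deletion, the maximum weight matching changes along a single alternating path or cycle, so at most two vertices switch between being matched and being free. The difficulty is to bound the number of vertices that only change their partner.

We do not follow the path. We fix one vertex $u$ and condition on all randomness away from it, which reduces the problem to a star. The edge noise ensures that if $u$ is likely to change its partner, then its marginal value is likely to move. The penalty ensures that such a move sometimes makes $u$ switch between matched and free. Hence a change of partner is at most $O(\epsilon^{-2}\log\Delta)$ times as likely as a switch, and we sum over $u$.

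For the lower bounds, we label vertices by points of $\{\pm1\}^D$, so that adjacent labels differ in at most $K$ coordinates. A hidden Gaussian vector $g$ gives each label a height, and the input depends on noisy copies of the heights. Gaussian integration by parts shows that an algorithm of sensitivity $o(D/K)$ cannot select many edges that gain height. We then build graphs of degree $2^{O(K)}$, with $D=\Theta(K^2/\epsilon^2)$, in which every $(1-\epsilon)$-approximation must do so. Theorem~\ref{thm:half} applies the same argument at several widely separated scales.

\subsection{Related Work}

Kumabe and Yoshida~\cite{KY} developed a weighted analogue of sensitivity. Lower bounds for constraint satisfaction and covering problems were proved by Fleming and Yoshida~\cite{FY} and by Fleming, Hopkins and Yoshida~\cite{FHY}.

The stability of the set of matched \emph{vertices} is a standard fact. Versions of it are used by Yoshida and Zhang~\cite{YZhang} and, with random vertex weights, by Behnezhad~\cite{Beh} in work on stochastic matching. Our use of exponential noise comes from the perturbed leader method of Kalai and Vempala~\cite{KV}. Lam and Sen~\cite{LS} prove correlation decay for maximum weight matchings with exponential weights, on locally tree-like graphs of bounded degree and on graphs of maximum degree three. The new step here is Lemma~\ref{lem:star}, which turns stability of the matched vertices into stability of the edges on every graph.

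The integration by parts in our lower bounds is a form of the fingerprinting method from differential privacy~\cite{BUV,DSSUV,CWZ}. Our graphs are relatives of the Ruzsa--Szemer\'edi graphs of~\cite{FLN}, and of the examples that separate vertex expansion from its semidefinite relaxation~\cite{LRV}. Pendant edges were used to force the choice of a hidden matching by Goel, Kapralov and Khanna~\cite{GKK}. Theorem~\ref{thm:half} relies on the \emph{blueprints} with which Assadi, Jiang and Xiang~\cite{AJX1,AJX2} proved that greedy is optimal in the semi-streaming model. We use their combinatorial theorem as a black box and adapt their product construction to sensitivity.

\subsection{Preliminaries}

Graphs are simple, with $n$ vertices and $m$ edges. We write $\nu(G)$ for the maximum size of a matching, and $V(M)$ for the set of vertices covered by $M$. A deleted vertex is kept as an isolated vertex. The notation $\tilde O$ hides factors polylogarithmic in $n/\epsilon$.

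An algorithm always outputs a matching of its input. It is an \emph{$\alpha$-approximation in expectation} if $\E|A(G)|\ge\alpha\nu(G)$ for every input $G$. For random edge sets $M$ and $M'$, the distance $\dEM(M,M')$ is the minimum of $\E|M\triangle M'|$ over all couplings. It satisfies the triangle inequality, and
\begin{equation}\label{eq:marginals}
\sum_e\bigl|\Pr[e\in M]-\Pr[e\in M']\bigr|\le\dEM(M,M').
\end{equation}

We use the existence of expanders~\cite{HLW}: there are constants $d_0,\phi_0>0$ such that, for every $N$, some $N$-vertex graph of maximum degree at most $d_0$ has at least $\phi_0|U|$ edges leaving every set $U$ of at most $N/2$ vertices.

\section{Randomized $(1-\epsilon)$-Approximation}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. We work with real weights and deal with precision at the end.

\subsection{Algorithm Description}

Set
\[
\tau=\frac{\epsilon}{16\ln(2\Delta)},\qquad \rho=\frac{\epsilon}{24}.
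\]
A \emph{noise} is an exponential random variable with mean $\tau$. A \emph{penalty} equals $0$ with probability $1-\rho$, and is uniform on $[0,2]$ otherwise.

\begin{algorithm}[htb]
\caption{Perturbed maximum matching}\label{alg:main}
Independently draw a noise $\eta_e$ for each edge $e$ and a penalty $a_v$ for each vertex $v$\;
Set $w(uv)\gets1+\eta_{uv}-a_u-a_v$ for each edge $uv$\;
Let $M(G)$ be the matching of maximum $w$-weight\;
\lIf{$|M(G)|\ge(1-\epsilon)\nu(G)$}{\Return $M(G)$}
\lElse{\Return a maximum matching of $G$, chosen by a fixed rule}
\end{algorithm}

Weights may be negative, and the maximum is over matchings of all sizes. Since the noises have densities, distinct matchings almost surely have distinct weights. We ignore ties from now on.

\subsection{Approximation Ratio}

The final test guarantees the approximation ratio. We need to know that it rarely fails.

\begin{lemma}\label{lem:approx}
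With $\nu=\nu(G)$, we have $\Pr[|M(G)|<(1-\epsilon)\nu]\le e^{-\epsilon\nu/2}$.
\end{lemma}
\begin{proof}
Let $M^*$ be a maximum matching. The set $U=V(M^*)$ is a vertex cover of size $2\nu$. Assign each edge to one of its endpoints in $U$. Let $\zeta_u$ be the largest noise on an edge assigned to $u$, or $0$ if there is no such edge. The edges of a matching are assigned to distinct vertices, so
\[
|M(G)|+\sum_{u\in U}\zeta_u\ \ge\ w(M(G))\ \ge\ w(M^*)\ \ge\ \nu-\sum_{u\in U}a_u .
\]
The variables $a_u$ and $\zeta_u$ are all independent, and $\E e^{a_u}\le1+3\rho\le e^{\epsilon/8}$. Since $\E e^{\eta_e/(2\tau)}=2$, Jensen's inequality gives
\[
\E e^{\zeta_u}\le\bigl(\E e^{\zeta_u/(2\tau)}\bigr)^{2\tau}\le(2\Delta)^{2\tau}=e^{\epsilon/8}.
\]
Thus $\E e^{\nu-|M(G)|}\le e^{\epsilon\nu/2}$, and the claim follows from Markov's inequality.
\end{proof}

\subsection{Sensitivity of Algorithm~\ref{alg:main}}

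Let $G'$ be $G-e$ or $G-v$. Use the same noises and penalties for both graphs, and write $M=M(G)$ and $M'=M(G')$.

\begin{lemma}\label{lem:path}
We have $|V(M)\triangle V(M')|\le2$.
\end{lemma}
\begin{proof}
Suppose that a component $Q$ of $M\triangle M'$ contains no deleted edge. Then $M\triangle Q$ is a matching of $G$ and $M'\triangle Q$ is a matching of $G'$. Their weights sum to $w(M)+w(M')$, which contradicts the uniqueness of the optima. Since $M$ contains at most one deleted edge, $M\triangle M'$ is empty, a single path, or a single cycle. Only the ends of a path can be covered by exactly one of the two matchings.
\end{proof}

We now study the choice made by a single vertex. Let $d\le\Delta$, and let $\eta_1,\dots,\eta_d$ and $a$ be independent noises and a penalty. For $c\in[-\infty,1]^d$, define $I(c)$ to be the index maximizing $c_i+\eta_i$ if this maximum exceeds $a$, and $I(c)=\bot$ otherwise.

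\begin{lemma}\label{lem:star}
For all $c,c'\in[-\infty,1]^d$,
\[
\Pr[I(c)\ne I(c')]\le\frac4{\rho\tau}\Pr[\text{exactly one of $I(c)$ and $I(c')$ is $\bot$}].
\]
\end{lemma}
\begin{proof}
Let $X(c)$ be $\max_i(c_i+\eta_i)$, truncated to the interval $[0,2]$.

Suppose first that $c'$ is obtained from $c$ by raising one coordinate $i$. Let $Y$ be the maximum of $0$ and of $c_j+\eta_j$ over $j\ne i$. The choice changes exactly when $c_i+\eta_i<\max(Y,a)<c_i'+\eta_i$. The density of $\eta_i$ at any real $r$ is at most $\Pr[\eta_i>r]/\tau$. Therefore
\begin{equation}\label{eq:hazard}
\Pr[I(c)\ne I(c')]\le\frac1\tau\int_{c_i}^{c_i'}\Pr[s+\eta_i>Y]\,ds .
\end{equation}
On the other hand,
\begin{equation}\label{eq:gain}
\E[X(c')-X(c)]=\int_{c_i}^{c_i'}\Pr[Y<s+\eta_i<2]\,ds .
\end{equation}
We compare the two integrands. As $e^{1/(2\tau)}\ge2\Delta\ge4$, we have $\Pr[Y>3/2]\le\Delta e^{-1/(2\tau)}\le1/2$. Hence, for $s\le1$,
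\[
\Pr[Y<s+\eta_i<2]\ge\tfrac12\Pr[\tfrac32<s+\eta_i<2]
=\tfrac12\bigl(e^{1/(2\tau)}-1\bigr)\Pr[s+\eta_i\ge2]\ge\Pr[s+\eta_i\ge2].
\]
So the integrand in~\eqref{eq:hazard} is at most twice that in~\eqref{eq:gain}, and $\Pr[I(c)\ne I(c')]\le\frac2\tau\E[X(c')-X(c)]$.

For general $c$ and $c'$, let $c''$ be their coordinatewise maximum, so that $X(c'')=\max(X(c),X(c'))$. Raise each of $c$ and $c'$ to $c''$, one coordinate at a time. The bounds telescope to
\[
\Pr[I(c)\ne I(c')]\le\frac2\tau\E[2X(c'')-X(c)-X(c')]=\frac2\tau\E|X(c)-X(c')| .
\]
Finally, exactly one of the two choices is $\bot$ whenever $a$ lies strictly between $X(c)$ and $X(c')$. This has probability $\frac\rho2\E|X(c)-X(c')|$.
\end{proof}

\begin{lemma}\label{lem:stable}
We have $\E|M\triangle M'|\le8/(\rho\tau)$.
\end{lemma}
\begin{proof}
Fix a vertex $u$, with neighbors $v_1,\dots,v_d$ in $G$. Condition on all random variables except $a_u$ and the noises $\eta_i=\eta_{uv_i}$. Let $W(\cdot)$ denote the maximum weight of a matching, and set
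\[
c_i=1-a_{v_i}+W(G-u-v_i)-W(G-u)\le1 .
\]
Define $c_i'$ in the same way from $G'$, with $c_i'=-\infty$ if $uv_i\notin E(G')$. The conditioning fixes $c$ and $c'$.

In $G$, the best matching that leaves $u$ free has weight $W(G-u)$. The best one that contains $uv_i$ has weight $W(G-u)+c_i+\eta_i-a_u$. Thus $I(c)$ specifies the partner of $u$ in $M$, with $\bot$ meaning that $u$ is free. Likewise $I(c')$ specifies its partner in $M'$. Applying Lemma~\ref{lem:star} and removing the conditioning, we get
\[
\Pr[u\text{ meets }M\triangle M']\le\frac4{\rho\tau}\Pr[u\in V(M)\triangle V(M')].
\]
The graph $M\triangle M'$ has maximum degree two, so it has no more edges than non-isolated vertices. Sum over $u$ and apply Lemma~\ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:approx}, the output on $G$ differs from $M(G)$ in at most $2\nu e^{-\epsilon\nu/2}\le2/\epsilon$ edges in expectation, and the same holds for $G'$. With Lemma~\ref{lem:stable}, the sensitivity is at most $8/(\rho\tau)+4/\epsilon=O(\epsilon^{-2}\log\Delta)$.

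It remains to discretize. We may assume $\Delta\le n$. Let $\delta=\tau/n^4$. Except with probability $O(1/n)$, using $O(\log(n/\epsilon))$ random bits per variable determines each weight to within $\delta$, and all weights are $O(\log n)$ in absolute value. In the exceptional case we return a maximum matching. Otherwise we round the weights to multiples of $\delta$, with error at most $\delta$.

We argue as in the isolation lemma~\cite{MVV}. If rounding changes the optimum, then for some edge $e$ the best matchings with and without $e$ differ in true weight by at most $n\delta$. Given all other variables, this confines $\eta_e$ to an interval of length $2n\delta$. The total probability of this is at most $2mn\delta/\tau\le1/n$. So discretization changes the output with probability $O(1/n)$ and adds $O(1)$ to the sensitivity. Both matching computations take time $\tilde O(n+m\sqrt n)$~\cite{DPS}.
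\end{proof}

\section{Lower Bounds for Maximum Matching}\label{sec:lower}

We first prove the inequality behind all of our lower bounds. Sections~\ref{sec:small} and~\ref{sec:large} then prove Theorem~\ref{thm:lower}, and Section~\ref{sec:half} proves Theorem~\ref{thm:half}. In each construction, all inputs are subgraphs of one bipartite graph, and $S$ bounds the sensitivity of the algorithm $A$ on these subgraphs.

\subsection{A Fingerprinting Inequality}

Let $X=\{\pm1\}^D$ be a set of \emph{labels}. For $F\subseteq[D]$, let $x\oplus F$ be $x$ with the coordinates in $F$ flipped. Draw a standard Gaussian vector $g\in\mathbb R^D$, and define the \emph{height} of $x$ as
\[
h_x=\langle g,x\rangle/\sqrt D .
\]
Each height is a standard Gaussian. Given $\gamma>0$, fix a smooth density $\varphi$ supported on $[-\gamma,\gamma]$. The \emph{noisy heights} are $\tilde h_x=h_x+\xi_x$, where the $\xi_x$ have density $\varphi$ and are independent of each other and of $g$.

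\begin{lemma}\label{lem:finger}
Let $\Psi\colon\mathbb R^2\to\mathbb R$ be smooth, with bounded first and second derivatives, and with $\Psi(a,a)=0$ for all $a$. Let $\mathcal E$ be a finite set in which each element $e$ has two labels $x_e,x_e'$ that differ in at most $K$ coordinates. Let $y_e\colon\mathbb R^X\to[0,1]$ be measurable functions. Suppose that $\sum_ey_e\le N$ everywhere, and that $\sum_e|y_e(r)-y_e(r')|\le B$ whenever $r$ and $r'$ differ in one coordinate. Then
\[
\E\sum_{e\in\mathcal E}y_e(\tilde h)\,\Psi(h_{x_e},h_{x_e'})\le O_{\gamma,\Psi}\Bigl(\frac KD\,(2^DB+N)\Bigr).
\]
\end{lemma}
\begin{proof}
The function $Y_e(r)=\E y_e(r+\xi)$ is smooth, and for $z\in X$,
\[
\partial_zY_e(r)=-\int\varphi'(s)\,\E[y_e(r+\xi)\mid\xi_z=s]\,ds .
\]
Since $\int\varphi'=0$, we may subtract from the conditional expectation its value at $s=0$. This gives $\sum_e|\partial_zY_e(r)|\le B\|\varphi'\|_1$ for all $z$ and $r$.

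Write $\Psi(a,b)=(b-a)k(a,b)$, where $k(a,b)=\int_0^1\partial_2\Psi(a,a+s(b-a))\,ds$. The function $k$ and its first derivatives are bounded by a constant $L$ depending on $\Psi$. Put $d_e=(x_e'-x_e)/\sqrt D$, so that $h_{x_e'}-h_{x_e}=\langle g,d_e\rangle$. Viewed as a function of $g$, \emph{every} height has a small derivative in the direction $d_e$:
\[
|\partial_{d_e}h_z|=|\langle x_e'-x_e,z\rangle|/D\le2K/D\qquad\text{for all }z\in X.
\]
Gaussian integration by parts states that $\E[\langle g,d\rangle f(g)]=\E[\partial_df(g)]$. With the chain rule, it yields
\[
\E\bigl[y_e(\tilde h)\Psi(h_{x_e},h_{x_e'})\bigr]
=\E\partial_{d_e}\bigl[Y_e(h)k(h_{x_e},h_{x_e'})\bigr]
\le\frac{2KL}D\,\E\Bigl[\sum_{z\in X}|\partial_zY_e(h)|+2Y_e(h)\Bigr].
\]
Summing over $e$ proves the lemma.
\end{proof}

In our applications the input is a graph $G(\tilde h)$, and $y_e(r)=\Pr[e\in A(G(r))]$. If changing one noisy height causes at most $b$ insertions and deletions, then~\eqref{eq:marginals} lets us take $B=bS$.

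Call $e$ \emph{steep} if $|h_{x_e}-h_{x_e'}|\ge\gamma$. We may take $\Psi(a,b)=\theta(b-a)$, where $\theta$ is smooth and nonnegative, $\theta(0)=0$, and $\theta=1$ outside $(-\gamma,\gamma)$. Then the lemma gives
\begin{equation}\label{eq:steep}
\E\,\bigl|\{e\in\mathcal E\cap A(G(\tilde h)):e\text{ is steep}\}\bigr|\le O_\gamma\Bigl(\frac KD\,(2^DbS+N)\Bigr).
\end{equation}

\subsection{Lower Bound for Small $\epsilon$}\label{sec:small}

In this subsection $\gamma=1/2$. We consider graphs in which each vertex carries a label and inherits its height, and in which some vertices are \emph{terminals}. Let $\kappa=\kappa(g)$ be the maximum number of vertex-disjoint paths from terminals of height at most $-2$ to terminals of height at least $2$.

\begin{lemma}\label{lem:network}
There is a constant $c_0>0$ such that the following holds. Let $K\ge1$ be an integer, let $t\ge256$ be a multiple of $16$, and let $D=(Kt/8)^2$. There is a labeled graph, not depending on $g$, with $N\le2^{3D+2}$ vertices and maximum degree at most $4^K+d_0$, such that:
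\begin{enumerate}
\item adjacent labels differ in at most $K$ coordinates;
\item each label is carried by at most $2N/(t2^D)$ terminals;
\item $\E\kappa\ge c_0N/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=\sqrt D=Kt/8$ and $\Lambda=4^K$. Then $R\ge32$ is even and $K\le D/12$. Choose a prime $q$ between $\binom DK$ and $2\binom DK$, and note that $q\ge\max(\Lambda,t)$.

\emph{The graph.} Assign distinct elements of $\mathbb Z_q$ to the $K$-subsets of $[D]$, and let the other elements stand for the empty set. For $i=(a,b)\in\mathbb Z_q^2$ and $j\in[\Lambda]$, let $F_{i,j}$ be the set represented by $a+jb$. For uniform $i$, the residues $a+jb$ are uniform and pairwise independent.

The vertex set is $X\times\mathbb Z_q^2$, and $(x,i)$ has label $x$. Thus $N=2^Dq^2$. Join $(x,i)$ to $(x\oplus F_{i,j},i)$ whenever $F_{i,j}\ne\emptyset$. On each \emph{cloud} $\{x\}\times\mathbb Z_q^2$, place an expander and choose $\lceil q^2/t\rceil$ terminals. Everything except the third property is now clear. To prove that property, we build a flow on the labels and lift it to the graph.

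\emph{A flow on the labels.} Fix $g$, and let $\lambda(x)$ be the number of coordinates in which $x$ agrees with the sign of $g$. Define a random walk $x_0,\dots,x_t$ as follows. Choose $\lambda(x_0)$ uniformly from the $R$ integers in $[D/2-4R,D/2-3R)$, and choose $x_0$ uniformly subject to this value. In each step, flip a uniformly random set of $K$ disagreeing coordinates. Since $tK=8R$, the walk ends with $\lambda(x_t)\in[D/2+4R,D/2+5R)$.

Call the walk \emph{successful} if $h_{x_0}\le-2$ and $h_{x_t}\ge2$, and let $p(g)$ be the probability of success. Conditioned on the signs of $g$ and on the walk, $h_x$ has mean $\sqrt{2/\pi}\,(2\lambda(x)-D)/R$ and variance $1-2/\pi$. This mean is below $-4.7$ at $x_0$ and above $4.7$ at $x_t$. Chebyshev's inequality gives $\E p(g)\ge1/2$.

By symmetry, $x_k$ is uniform given $\lambda(x_k)$. By Stirling's formula, $\binom D\ell=\Omega(2^D/R)$ for $|\ell-D/2|\le5R$. Hence $\Pr[x_k=x]\le C_12^{-D}$ for all $k$ and $x$, where $C_1$ is an absolute constant. Moreover, at least $D/3$ coordinates disagree at every step. So, given $x_k$, any particular set is flipped with probability at most $1/\binom{\lceil D/3\rceil}K\le4^K/\binom DK$.

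Send along each successful walk $2^D/(C_1t)$ times its probability. The resulting flow has value $2^Dp(g)/(C_1t)$, and at most $1/t$ units start or end at any label. Let $f(x,F)$ be the flow from $x$ to $x\oplus F$, with $f(x,\emptyset)=0$. Then
\begin{equation}\label{eq:flow}
\sum_Ff(x,F)\le1,\qquad\sum_Ff(x\oplus F,F)\le1,\qquad f(x,F)\le\frac{2\Lambda}q .
\end{equation}

\emph{Lifting the flow.} Define
\[
\mathrm{out}(x,i)=\frac q\Lambda\sum_{j\in[\Lambda]}f(x,F_{i,j}),\qquad
\mathrm{in}(x,i)=\frac q\Lambda\sum_{j\in[\Lambda]}f(x\oplus F_{i,j},F_{i,j}).
\]
Fix $x$, a $K$-set $F$, and $j$. Let $i$ be uniform among the $q$ indices with $F_{i,j}=F$. By~\eqref{eq:flow} and pairwise independence, the $j$th term contributes at most $2$ to $\mathrm{out}(x,i)$, and each other term contributes at most $1/\Lambda$ in expectation. So $\mathrm{out}(x,i)$ has expectation at most $3$, and so does $\mathrm{in}(x\oplus F,i)$.

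By Markov's inequality, both quantities are at most $12$ for at least $q\Lambda/2$ of the pairs $(i,j)$ with $F_{i,j}=F$. Split $q^2f(x,F)$ units of flow equally among these pairs, and send each share from $(x,i)$ to $(x\oplus F,i)$. A share is at most $2qf(x,F)/\Lambda$. Thus every vertex sends at most $24$ units to other clouds and receives at most $24$ units from them.

Similarly, multiply the flow that starts or ends at $x$ by $q^2$, and split it equally among the terminals of its cloud. Each terminal gets at most one unit. Every vertex now has an imbalance of absolute value at most $25$, and the imbalances sum to zero in each cloud. By the max-flow min-cut theorem, they can be routed inside the expanders with at most $25/\phi_0$ units per edge.

We have obtained a flow of value $Np(g)/(C_1t)$ from terminals of height at most $-2$ to terminals of height at least $2$, with $O(1)$ units passing through each vertex. Scale it down to unit vertex capacities. Integrality of maximum flows gives $\kappa=\Omega(Np(g)/t)$, and we take expectations.
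\end{proof}

\begin{lemma}\label{lem:small}
There is an absolute constant $\epsilon_0>0$ such that the conclusion of Theorem~\ref{thm:lower} holds for all $\epsilon\le\epsilon_0$, for both edge and vertex sensitivity.
\end{lemma}
\begin{proof}
If $\Delta\ge d_0+6$, apply Lemma~\ref{lem:network} with the largest $K$ such that $4^K+d_0+2\le\Delta$. Replace each edge by two opposite arcs.

If $3\le\Delta<d_0+6$, apply it with $K=1$, and also replace each vertex of degree $d$ by a directed cycle of $d+1$ vertices with the same label. One vertex of the cycle inherits the terminal status, and each of the others takes the two arcs of one edge. Vertex-disjoint paths lift to this digraph.

In both cases $K=\Theta(\log\Delta)$, and the digraph has $N'\le C_2N$ vertices, where $C_2=d_0+5$. We choose $t$ to be the largest multiple of $16$ with $t\le c_0/(4C_2\epsilon)$. For small $\epsilon_0$, this $t$ is a large enough number of order $1/\epsilon$.

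\emph{The input.} For each vertex $z$ of the digraph, create a left vertex $z^+$, a right vertex $z^-$, and the edge $z^+z^-$. For each arc $(z,y)$, create the edge $z^+y^-$. For each terminal $z$, create a left vertex $\sigma_z$ and a right vertex $\omega_z$. Include the edge $\sigma_zz^-$ if $\tilde h_z\le-3/2$, and the edge $z^+\omega_z$ if $\tilde h_z\ge3/2$. Call the result $G$.

Even with all pendant edges included, the maximum degree is at most $\Delta$. The number of vertices is $2^{O(D)}=2^{O(\epsilon^{-2}\log^2\Delta)}$. Deleting a pendant edge is the same as deleting its leaf, so the argument below covers both kinds of sensitivity.

Each of the $\kappa$ disjoint paths gives an augmenting path for the matching formed by the edges $z^+z^-$. Hence $\nu(G)\ge N'+\kappa$.

\emph{Large matchings gain height.} Fix a smooth $\psi\colon\mathbb R\to[0,1]$ that is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. For a matching $M$ of $G$, let
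\[
\Phi(M)=\sum_{\text{arcs }(z,y):\ z^+y^-\in M}\bigl(\psi(h_y)-\psi(h_z)\bigr).
\]
Charge $\psi(h_z)$ to each of $z^+$ and $\sigma_z$, and $1-\psi(h_z)$ to each of $z^-$ and $\omega_z$. The vertices covered by $M$ have total charge $|M|-\Phi(M)$. The charges are nonnegative, every non-isolated $\sigma_z$ or $\omega_z$ has charge zero, and each pair $z^+,z^-$ has total charge one. So $\Phi(M)\ge|M|-N'$, and
\[
\E\Phi(A(G))\ge(1-\epsilon)\E\kappa-\epsilon N'\ge\frac{c_0N}{4t}.
\]

Changing one noisy height changes at most $4N/(t2^D)$ pendant edges. Apply Lemma~\ref{lem:finger} to the arcs, with $\Psi(a,b)=\psi(b)-\psi(a)$. Since $K/D=64/(Kt^2)$, we obtain
\[
\frac{c_0N}{4t}\le O\Bigl(\frac1{Kt^2}\Bigl(\frac{NS}t+N\Bigr)\Bigr).
\]
Therefore $S\ge\Omega(Kt^2)-O(t)=\Omega(\epsilon^{-2}\log\Delta)$ when $\epsilon_0$ is small enough.
\end{proof}

\subsection{Lower Bound for Constant $\epsilon$}\label{sec:large}

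A bipartite graph between two copies of $X$ is a \emph{$\gamma$-disperser} if every left set and right set of size at least $\gamma|X|$ are joined by an edge. In such a graph, any maximal matching between a left set $U$ and a right set $U'$ has size at least
\begin{equation}\label{eq:disperse}
\min(|U|,|U'|)-\gamma|X| .
\end{equation}

\begin{lemma}\label{lem:disperser}
For all $\gamma\in(0,1/2)$ and $D\ge4$, there is a $\gamma$-disperser on $X$ with maximum degree $2^{O_\gamma(\sqrt D)}$ in which adjacent labels differ in $O_\gamma(\sqrt D)$ coordinates.
\end{lemma}
\begin{proof}
Let $x$ be uniform, and let $F$ contain each coordinate independently with probability $p\le1/2$. Reverse hypercontractivity~\cite[Theorem~3.4]{MORSS} states that
\[
\Pr[x\in U,\ x\oplus F\in U']\ge\gamma^{1/p}
\]
for all sets $U,U'$ of density at least $\gamma$. Take $p=1/\sqrt D$ and $\delta=\gamma^{\sqrt D}/3$. By a Chernoff bound, $\Pr[|F|>K]\le\delta/2$ for some $K=O_\gamma(\sqrt D)$.

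We sparsify as in~\cite{AR}. Draw $\Lambda=\lceil8D/\delta^2\rceil$ independent copies $F_1,\dots,F_\Lambda$ of $F$. By the inequalities of Hoeffding and Markov, the following two events hold together with positive probability:
\begin{itemize}
\item for every $T\subseteq[D]$, the average of $(-1)^{|F_j\cap T|}$ over $j$ is within $\delta$ of $\E(-1)^{|F\cap T|}$;
\item at most $\delta\Lambda$ of the sets $F_j$ have size more than $K$.
\end{itemize}
By Parseval's identity, replacing $F$ with a uniformly chosen $F_j$ changes $\Pr[x\in U,\ x\oplus F\in U']$ by at most $\delta$. Discarding the large sets loses at most $\delta$ more, so the probability stays positive. Hence it suffices to join each $x$ to $x\oplus F_j$ for all $j$ with $|F_j|\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:small}, it remains to prove a bound of $\Omega(\log\Delta)$ for $(1-\epsilon_1)$-approximations. A single edge shows that $S\ge1-\epsilon_1$, so we may assume that $\Delta$ is large. Let $\gamma>0$ be small in terms of $\epsilon_1$. Take a disperser $H$ from Lemma~\ref{lem:disperser}, with $\sqrt D=\Theta(\log\Delta)$ and maximum degree less than $\Delta$.

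Call a left vertex $x$ \emph{active} if $\tilde h_x\le-2\gamma$, and a right vertex $x$ active if $\tilde h_x\ge2\gamma$. Let $H'$ be obtained from $H$ by deleting the inactive vertices. Every edge of $H'$ is steep.

The sets $\{x:h_x\le-3\gamma\}$ and $\{x:h_x\ge3\gamma\}$ are active on the left and on the right, respectively. They have the same size because $h_{-x}=-h_x$, and this size has expectation at least $(1/2-2\gamma)2^D$. Let $\Pi$ be the number of inactive vertices. Using~\eqref{eq:disperse}, we get
\[
\E\nu(H')\ge(1/2-3\gamma)2^D,\qquad\E\Pi\le(1+4\gamma)2^D .
\]

For vertex sensitivity, the input is $H'$. The output contains $\Omega(2^D)$ steep edges in expectation.

For edge sensitivity, the input is $H$ with a pendant edge at each inactive vertex. This graph has a matching of size $\Pi+\nu(H')$, and any matching has at most $\Pi$ edges outside $H'$. So the expected number of output edges in $H'$ is at least
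\[
(1-\epsilon_1)\E\nu(H')-\epsilon_1\E\Pi\ge\Bigl(\frac{1-3\epsilon_1}2-7\gamma\Bigr)2^D=\Omega(2^D).
\]

In both cases, changing one noisy height causes at most two modifications. Inequality~\eqref{eq:steep} gives $2^D\le O(2^D(S+1)/\sqrt D)$, and so $S=\Omega(\sqrt D)=\Omega(\log\Delta)$.
\end{proof}

\subsection{Lower Bound for Every Ratio Above One Half}\label{sec:half}

We use the following theorem, in which $x_{<p}=(x_1,\dots,x_{p-1})$ and $\circ$ denotes concatenation.

\begin{theorem}[Assadi, Jiang and Xiang~\cite{AJX2}]\label{thm:blueprint}
For every $\delta>0$, there are integers $P,C\ge1$ and a matching $\mathcal B$ between two copies of $[C]^P$, with $|\mathcal B|\ge(2/3-\delta)C^P$, whose edges can be given levels in $[P]$ so that the following holds. If $(x,y)\in\mathcal B$ has level $p$, then for every $z\in[C]^{P-p+1}$, the left vertex $x_{<p}\circ z$ or the right vertex $y_{<p}\circ z$ is unmatched in $\mathcal B$.
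\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Suppose that $A$ is an $\alpha$-approximation in expectation, with edge sensitivity at most $S$ on all bipartite graphs. Take $\mathcal B$ from Theorem~\ref{thm:blueprint}, and let $\beta=|\mathcal B|/C^P$. Fix $0<\gamma<1/(2C)$. We will choose large dimensions $D_P,D_{P-1},\dots,D_1$, in this order.

\emph{Colors.} For each $j\in[P]$, let $X_j=\{\pm1\}^{D_j}$, and draw heights and noisy heights on $X_j$ independently of the other indices. All noisy heights have the same distribution. Partition $\mathbb R$ into $C$ intervals of equal probability under it. The \emph{color} $\chi_j(x)\in[C]$ is the index of the interval that contains $\tilde h_x$.

For two independent uniform labels $x,x'\in X_j$, the correlation $\langle x,x'\rangle/D_j$ of their heights tends to zero in probability as $D_j$ grows. Hence the variance of the density of each color class tends to zero. We take $D_j$ so large that each density is within $\gamma/2$ of $1/C$ in expected absolute value. By~\eqref{eq:disperse}, in any fixed $\gamma$-disperser, the maximum matching between two given color classes then has expected size at least $(1/C-2\gamma)|X_j|$.

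\emph{The input.} Let $H_j$ be the disperser on $X_j$ from Lemma~\ref{lem:disperser}, and let $\Lambda_j$ be its maximum degree. Let $Q_j$ be a $\gamma$-disperser on $X_j$ of maximum degree at most $\Lambda_0=O_\gamma(1)$, with no restriction on its labels. For example, join all pairs at distance at most $O(\log(1/\gamma))$ in an expander.

The left and right sides are copies of $X_1\times\dots\times X_P$, each of size $N$. The \emph{class} of a vertex $u$ is $\chi(u)=(\chi_1(u_1),\dots,\chi_P(u_P))$. A left--right pair $uv$ is a \emph{level-$p$ candidate} if $u_jv_j\in Q_j$ for all $j<p$ and $u_jv_j\in H_j$ for all $j\ge p$. It is a \emph{level-$p$ edge} if, in addition, some $(x,y)\in\mathcal B$ of level $p$ has $x_{<p}=\chi(u)_{<p}$ and $y_{<p}=\chi(v)_{<p}$.

The graph $G$ contains the edges of all levels. Each vertex also has a private leaf, to which it is joined if its class is unmatched in $\mathcal B$. The number $\Pi$ of these pendant edges satisfies $\E\Pi=2(1-\beta)N$.

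\emph{The optimum.} Let $(x,y)\in\mathcal B$ have level $p$. For each $j$, take a maximum matching between the colors $x_j$ and $y_j$, in $Q_j$ if $j<p$ and in $H_j$ otherwise. The product of these matchings is a matching of level-$p$ edges between the classes $x$ and $y$. The products for different edges of $\mathcal B$ are vertex-disjoint, and they avoid the pendant edges. By independence across $j$,
\begin{equation}\label{eq:opt}
\E\nu(G)\ge\bigl(2-2\beta+\beta(1-2C\gamma)^P\bigr)N .
\end{equation}

\emph{The output.} Fix $j$ and condition on the randomness of all other indices. The colors $\chi_j$ affect only pendant edges and candidates of level greater than $j$. Each vertex has at most
\[
\Gamma_j=1+\sum_{p>j}\Lambda_0^{p-1}\prod_{i\ge p}\Lambda_i
\]
of these. So changing one noisy height in $X_j$ changes at most $2\Gamma_jN/|X_j|$ edges.

Apply~\eqref{eq:steep} to all pairs $uv$ with $u_jv_j\in H_j$, labeled by $u_j$ and $v_j$. The expected number of steep pairs in the output is $O_\gamma((\Gamma_jS+1)N/\sqrt{D_j})$. Since $\Gamma_j$ depends on $D_{j+1},\dots,D_P$ but not on $D_j$, we can choose $D_j$ to make this at most $\gamma N$.

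If such a pair is not steep and $\chi_j(u_j)\ne\chi_j(v_j)$, then $h_{u_j}$ is within $2\gamma$ of an endpoint of one of the intervals. The expected number of left vertices $u$ with this property is at most $2C\gamma N$.

Now sum over $j$. Apart from at most $3CP\gamma N$ edges in expectation, every level-$p$ edge $uv$ in the output has $\chi_j(u_j)=\chi_j(v_j)$ for all $j\ge p$. By Theorem~\ref{thm:blueprint}, the class of $u$ or of $v$ is then unmatched in $\mathcal B$. Each pendant edge also has an endpoint whose class is unmatched, and there are only $\Pi$ such vertices. Hence
\[
\E|A(G)|\le(2-2\beta+3CP\gamma)N .
\]
Compare this with~\eqref{eq:opt} and let $\gamma\to0$. We obtain $\alpha\le(2-2\beta)/(2-\beta)$. Letting $\delta\to0$ gives $\alpha\le1/2$.
\end{proof}

\section{Conclusion and Open Questions}

We have determined the sensitivity of near-optimal matching as a function of the accuracy and the maximum degree, up to a constant factor. We have also shown that $1/2$ is the best approximation ratio compatible with constant edge sensitivity.

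Several questions remain. Our hard instances are large, and in terms of $n$ alone our bounds do not meet: for fixed $\epsilon<1/3$, the optimal sensitivity lies between $\Omega(\sqrt{\log n})$ and $O(\log n)$. For $1/3\le\epsilon<1/2$, we know that the edge sensitivity is unbounded, but our proof gives a rate of growth far below $\log\Delta$. Algorithm~\ref{alg:main} uses an exact weighted matching routine, and we do not know whether its sensitivity can be achieved in linear time for fixed $\epsilon$. Finally, does the bound $O(\epsilon^{-2}\log\Delta)$ extend to the normalized weighted sensitivity introduced in~\cite{YZhou}?

\begin{thebibliography}{99}\small
\bibitem{AR} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures \& Algorithms} 5, 1994.
\bibitem{AJX1} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints. arXiv:2607.14644, 2026.
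\bibitem{AJX2} S.~Assadi, M.~Jiang, and M.~Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656, 2026.
\bibitem{Beh} S.~Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.
\bibitem{BUV} M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. \emph{STOC}, 2014.
\bibitem{CWZ} T.~T. Cai, Y.~Wang, and L.~Zhang. Score attack: A lower bound technique for optimal differentially private learning. arXiv preprint, 2023.
\bibitem{CHK} K.~Censor-Hillel, E.~Haramaty, and Z.~Karnin. Optimal dynamic distributed MIS. \emph{PODC}, 2016.
\bibitem{DPS} R.~Duan, S.~Pettie, and H.-H. Su. Scaling algorithms for weighted matching in general graphs. \emph{ACM Transactions on Algorithms} 14, 2018.
\bibitem{DSSUV} C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. \emph{FOCS}, 2015.
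\bibitem{FLN} E.~Fischer, E.~Lehman, I.~Newman, S.~Raskhodnikova, R.~Rubinfeld, and A.~Samorodnitsky. Monotonicity testing over general poset domains. \emph{STOC}, 2002.
\bibitem{FHY} N.~Fleming, M.~Hopkins, and Y.~Yoshida. Sensitivity and locality lower bounds via low-soundness label cover. arXiv:2604.02582, 2026.
\bibitem{FY} N.~Fleming and Y.~Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv preprint, 2024.
\bibitem{GKK} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. \emph{SODA}, 2012.
\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bulletin of the AMS} 43, 2006.
\bibitem{KV} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences} 71, 2005.
\bibitem{KY} S.~Kumabe and Y.~Yoshida. Lipschitz continuous algorithms for graph problems. \emph{FOCS}, 2023.
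\bibitem{LS} W.-K. Lam and A.~Sen. Correlation decay for maximum weight matchings on sparse graphs. arXiv:2511.18861, 2025.
\bibitem{LRV} A.~Louis, P.~Raghavendra, and S.~Vempala. The complexity of approximating vertex expansion. \emph{FOCS}, 2013.
\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~Steif, and B.~Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel Journal of Mathematics} 154, 2006.
\bibitem{MVV} K.~Mulmuley, U.~Vazirani, and V.~Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica} 7, 1987.
\bibitem{VY} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. \emph{SIAM Journal on Computing} 52, 2023.
\bibitem{YZhang} Y.~Yoshida and Z.~Zhang. Low-sensitivity matching via sampling from Gibbs distributions. arXiv:2511.16918, 2025.
\bibitem{YZhou} Y.~Yoshida and S.~Zhou. Sensitivity analysis of the maximum matching problem. \emph{ITCS}, 2021. arXiv:2009.04556.
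\end{thebibliography}

\end{document}
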